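\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\ep}{\varepsilon}

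\title{Stability and asymptotic stability of static profiles for the
sine-Gordon equation on a star graph with $\delta$-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the sine-Gordon equation on a star graph with any number of edges,
arbitrary speeds, and a $\delta$-interaction of strength $Z$ at the vertex.
Angulo Pava and Plaza proved that two families of static profiles on a
$\mathcal Y$-junction are unstable. We find all static solutions of finite
energy and show that each is nonlinearly stable if and only if an explicit
number $\mu$ is positive. The degenerate case $\mu=0$ is included. We then
prove, for all $Z$ outside a countable set, that every solution which stays
close to a static one in the energy space converges to it locally. Thus the
stable profiles are asymptotically stable, and each unstable profile attracts a
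Lipschitz hypersurface of initial data and expels all other nearby data.
Internal modes may be multiple and may have arbitrarily low frequency. No Fermi
golden rule is assumed: we deduce one, at some finite order, from the
integrability of the equation on the edges.
\end{abstract}

\textbf{Key words}. sine-Gordon model, metric graphs, $\delta$-type
interaction, asymptotic stability, internal modes, Fermi golden rule.

\section{Introduction}

A static solution of a wave equation on a network raises two questions. Do
nearby solutions remain nearby? If they do, do they settle down to it? The
first question is largely one about energy. The second asks whether
oscillations trapped at a vertex must leak out along the edges, and in one
space dimension this is a delicate nonlinear matter. This paper treats both
questions for the sine-Gordon equation on a star graph, a model for branched
Josephson lines.

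\subsection{The sine-Gordon equation on a star graph}

Let $\cG$ consist of $N\ge2$ half-lines joined at their origins. Fix speeds
$c_j>0$ and $Z\in\R$. The model is
$\partial_t^2u_j-c_j^2\partial_x^2u_j+\sin u_j=0$, with $u$ continuous at the
vertex and $\sum_jc_j^2\partial_xu_j(t,0)=Zu(t,0)$. In the variable $y=x/c_j$
on the $j$-th edge it becomes
\begin{equation}\label{sg}
\begin{gathered}
\partial_t^2u_j-\partial_y^2u_j+\sin u_j=0,\qquad y>0,\quad 1\le j\le N,\\
u_1(t,0)=\dots=u_N(t,0),\qquad \sum_jc_j\,\partial_yu_j(t,0)=Zu_1(t,0).
\end{gathered}
\end{equation}
For $N=3$, reversing one edge gives the $\mathcal Y$-junction of \cite{AP1}. We
put $c_*=\sum_jc_j$.

\subsection{Earlier work}

Caputo and Dutykh \cite{CD} studied \eqref{sg} numerically for $Z=0$, and
Sabirov \emph{et al.} \cite{Sab} considered static solutions on finite edges.
Our starting point is the work of Angulo Pava and Plaza
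\cite[Theorems 4.1 and 5.1]{AP1}. For $N=3$ they prove the instability of a
family of kink profiles, $-c_*<Z<0$, and of a family of kink/anti-kink
profiles, $c_j=1$ and $-1<Z<0$. They later obtained instability results for
other vertex conditions \cite{AP2,AP3} and for tadpole graphs \cite{AP4}.
Moroni and Plaza \cite{MP} classified the static solutions on the line with an
impurity $q\delta_0\sin u$ and decided their stability. On a half-line with a
Robin condition, Arthur, Dorey and Parini \cite{ADP} described metastable static
states through their energy as a function of the boundary value, a device that
we also use. We know of no asymptotic stability result for \eqref{sg}.

On the line, local asymptotic stability in the energy space has been developed
by Kowalczyk, Martel and Mu\~noz \cite{KMM1,KMM2}; see also \cite{KMMV}. Kinks
with internal modes are treated in \cite{KMM1,KM,CM} and recently in
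\cite{CLY}. There the damping comes from a Fermi golden rule for the first
harmonics above the threshold, which is assumed or is computed for particular
models. For \eqref{sg} that condition can fail on a whole interval of values of
$Z$ (Remark \ref{remfgr}).

\subsection{Main results}

To a static solution $\Phi$ of finite energy, with vertex value $\theta$, we
attach the number
\begin{equation}\label{mu}
\mu=\begin{cases}
Z\big(1-\tfrac\theta2\cot\tfrac\theta2\big),&\text{if $\Phi$ is not constant},\\
Z+c_*,&\text{if $\Phi$ is constant}.
\end{cases}
\end{equation}
Our results hold for every $N\ge2$ and all speeds.
\begin{itemize}
\item[$-$] We list all static solutions and compute the discrete spectrum of
their linearizations (\S\ref{secstatic}).
\item[$-$] For every $Z\in\R$, \emph{a static solution is nonlinearly stable if
and only if $\mu>0$} (Theorem \ref{crit}). If $\mu<0$, the nearby data whose
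solutions stay close to $\Phi$ form a Lipschitz hypersurface (Theorem
\ref{manifold}).
\item[$-$] For all $Z$ outside a countable set and every static solution
$\Phi$, \emph{each solution that stays close to $\Phi$ in the energy space for
$t\ge0$ converges to $\Phi$ in the local energy norm} (Theorem \ref{main} and
Proposition \ref{generic}). This is the main result. It requires no symmetry or
decay of the perturbation.
\item[$-$] In \S\ref{secapp} we return to the two families of \cite{AP1}. The
kink/anti-kink profile turns out to be stable when $c_1>c_2+c_3$.
\end{itemize}

The proof of the main result uses the refined profiles of Cuccagna and Maeda
\cite{CM} and a virial estimate from \cite{KMM2}. It has two further
ingredients. First, we construct the profile to all orders, leaving its error in
the vertex condition, and show that the error cannot vanish to all orders in any
direction. Second, we bound this error by the momentum flux far from the vertex,
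one time frequency at a time. We do not settle the exceptional values of $Z$;
see \S\ref{secdisc}.

\subsection*{On notation}

We write $\int_\cG f=\sum_jc_j\int_0^\infty f_j\,dy$ and
$\langle v,w\rangle=\int_\cG v\bar w$. The associated norm is $\|\cdot\|$, and
$\|w\|_\delta=\|e^{-\delta y}w\|$. The spaces $H^m$ are taken edge by edge,
$\cE\subset H^1$ is the subspace of functions continuous at the vertex, and
$X=\cE\times L^2$. The vertex conditions read $\fB u=0$, where
\[
\fB w=\Big(w_2(0)-w_1(0),\dots,w_N(0)-w_1(0),\ \sum_jc_jw_j'(0)-Zw_1(0)\Big).
\]
Finally, $\cS$ is the space of smooth complex functions on the edges that decay
exponentially, at some rate, together with their derivatives. No vertex
condition is imposed in $\cS$.

\section{Static solutions and their linearization}\label{secstatic}

\subsection{Static solutions and the Cauchy problem}

The energy of \eqref{sg} is $\frac12\|u_t\|^2+\cU(u)$, where
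\[
\cU(u)=\int_\cG\big(\tfrac12u_y^2+1-\cos u\big)+\tfrac12Zu(0)^2 .
\]
Static solutions are always real and of finite energy. For $k\in\Z^N$ and
$a\in\R$ with $|a-2\pi k_j|<2\pi$ for all $j$, define $\Phi^a=(\phi_j^a)$ by
\[
\phi_j^a(y)=2\pi k_j+4\arctan\Big(e^{-y}\tan\frac{a-2\pi k_j}4\Big).
\]
Then $\phi_j^a(0)=a$ and $(\phi_j^a)'=-2\sin\frac12(\phi_j^a-2\pi k_j)$. Direct
integration gives
\begin{equation}\label{W}
W(a):=\cU(\Phi^a)=4\sum_jc_j\Big(1-\cos\frac{a-2\pi k_j}2\Big)+\frac{Za^2}2,
\qquad d\cU(\Phi^a)[w]=W'(a)w(0)
\end{equation}
for $w\in\cE$. For a given vertex value $\theta$ we set
\[
\theta_j=\theta-2\pi k_j,\qquad \tau_j=\cos\tfrac{\theta_j}2,\qquad
\sigma=|\sin\tfrac\theta2| .
\]
If $\theta\notin2\pi\Z$, each $k_j$ has two admissible values, distinguished by
$s_j=\operatorname{sign}\theta_j$. In this case we put $\Delta=\sum_js_jc_j$ and
$\tau=\sigma\cot\frac\theta2$, so that $\sin\frac{\theta_j}2=s_j\sigma$ and
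$\tau_j=s_j\tau$.

\begin{proposition}\label{static}
The static solutions are the profiles $\Phi=\Phi^\theta$ with $W'(\theta)=0$.
They are the constants $\theta\in2\pi\Z$ with $Z\theta=0$, and the nonconstant
profiles with $\theta\notin2\pi\Z$ and $Z\theta+2\Delta\sigma=0$. Moreover,
\[
W''(\theta)=Z+\sum_jc_j\tau_j=\mu,\qquad W'''(\theta)=Z\theta/4 .
\]
\end{proposition}

\begin{proof}
On each edge $\frac12\phi_j'^2-(1-\cos\phi_j)$ is constant and integrable, hence
zero. So $\phi_j$ is a constant $2\pi k_j$ or a piece of a kink tending to some
$2\pi k_j$, that is, $\phi_j=\phi_j^\theta$. By \eqref{W} the flux condition is
$0=W'(\theta)=Z\theta+2\sum_jc_j\sin\frac{\theta_j}2$. The last two formulas
follow by differentiating $W$ and using this equation, together with
$\tau_j=\cot\frac\theta2\sin\frac{\theta_j}2$ in the nonconstant case.
\end{proof}

Fix a static solution $\Phi=(\phi_j)$ and write $u=\Phi+v$, $\bv=(v,v_t)$. Let
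\[
\ell=-\partial_y^2+\cos\Phi,\qquad \cN(v)=\sin(\Phi+v)-\sin\Phi-v\cos\Phi .
\]
The restriction $\cL$ of $\ell$ to $\{w\in H^2:\fB w=0\}$ is the self-adjoint
operator of the closed form $q(w)=\int_\cG(|w'|^2+\cos\Phi\,|w|^2)+Z|w(0)|^2$ on
$\cE$. Equation \eqref{sg} becomes $v_{tt}+\cL v+\cN(v)=0$. Since $\cN$ is
globally Lipschitz on $L^2$, standard semigroup theory gives a unique global
solution $\bv\in C(\R;X)$ for all data in $X$. It depends continuously on the
data and conserves the energy. We also note that, by Green's formula,
\begin{equation}\label{green}
\langle\ell w,e\rangle=\langle w,\cL e\rangle+O(|\fB w|),\qquad w\in H^2,
\end{equation}
for each fixed $e$ in the domain of $\cL$.

\subsection{Spectral study}

Let $T_j=\cos\frac12(\phi_j-2\pi k_j)$. Then $T_j(0)=\tau_j$, $T_j'=1-T_j^2$ and
$\cos\phi_j=2T_j^2-1=1+O(e^{-2y})$. In particular the essential spectrum of
$\cL$ is $[1,\infty)$. A \emph{threshold resonance} is a nonzero bounded
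solution of $\ell z=z$, $\fB z=0$.

\begin{proposition}\label{spec}
\begin{enumerate}
\item[(a)] The form $q$ is coercive on $\{w\in\cE:w(0)=0\}$, and on $\cE$ if
$\mu>0$. The Morse index of $\cL$ is $1$ if $\mu<0$ and $0$ otherwise.
\item[(b)] The eigenvalues below $1$ are the numbers $1-\kappa^2$, $\kappa>0$,
such that either $\kappa=-\tau_j$ for $n\ge2$ edges (multiplicity $n-1$), or
\begin{equation}\label{char}
\mu=(1-\kappa^2)\sum_j\frac{c_j}{\kappa+\tau_j}
\end{equation}
(multiplicity one). In particular $\ker\cL\ne\{0\}$ exactly when $\mu=0$.
\item[(c)] If $Z\neq0$, there is a threshold resonance exactly when $\Phi$ is
nonconstant and either $\cos\frac\theta2=0$ or
$\frac\theta2\tan\frac\theta2=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Integration by parts gives
\begin{equation}\label{fact}
q(w)=\sum_jc_j\int_0^\infty|w_j'+T_jw_j|^2\,dy+\mu|w(0)|^2 .
\end{equation}
The integrals vanish only on multiples of $\Theta=(\exp(-\int_0^yT_j))_j$, and
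$\Theta(0)=1$. This gives the Morse index, and the positivity of $q$ in the two
cases of (a). Coercivity follows because $q(w)-\|w\|_{H^1}^2$ is weakly
continuous.

For $\kappa>0$, the square integrable solutions of $\ell_jz=(1-\kappa^2)z$ are
the multiples of $J_j=e^{-\kappa y}(\kappa+T_j)$. For $\kappa=0$ these multiples
are the bounded solutions. We have
\[
J_j(0)=\kappa+\tau_j,\qquad J_j'(0)=1-\kappa^2-\tau_jJ_j(0).
\]
If no $J_j(0)$ vanishes, the vertex conditions reduce to \eqref{char}. If $n\ge1$
of them vanish, the solution is zero at the vertex and lives on those $n$ edges,
subject to one nontrivial flux condition. This proves (b). For (c) take
$\kappa=0$. The second alternative occurs when $\cos\frac\theta2=0$. Equation
\eqref{char} means $Z=0$ if $\Phi$ is constant. Otherwise it means
$Z=\Delta\sigma^2/\tau$, and we compare with $Z=-2\Delta\sigma/\theta$.
\end{proof}

\section{Stability criterion for the sine-Gordon model on a star graph}

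We call $\Phi$ \emph{stable} if $\sup_{t\ge0}\|\bv(t)\|_X\to0$ as
$\|\bv(0)\|_X\to0$, and \emph{unstable} otherwise. This is the notion of
nonlinear instability used in \cite{AP1}.

\begin{theorem}\label{crit}
A static solution is stable if and only if $\mu>0$. In that case
$\sup_t\|\bv(t)\|_X\le C\|\bv(0)\|_X$ for small data.
\end{theorem}

\begin{proof}
The conserved energy equals
$\cU(\Phi)+\frac12(q(v)+\|v_t\|^2)+O(\|\bv\|_X^3)$. So Proposition \ref{spec}(a)
settles the case $\mu>0$.

Let $\mu\le0$ and $Z=0$. Then $\Phi$ is nonconstant and $\Delta=0$. For small
$b>0$,
\[
u_j=2\pi k_j+4\arctan\Big(e^{-(y+s_jbt)/\sqrt{1-b^2}}\tan\frac{\theta_j}4\Big)
\]
solves \eqref{sg}. Its data tend to $(\Phi,0)$ as $b\to0$, but its vertex value
tends to a multiple of $2\pi$ as $t\to\infty$. Hence $\Phi$ is unstable.

Let $\mu\le0$ and $Z\ne0$. We use a functional of Chetaev type; compare
\cite{KP} for degenerate states of the Schr\"odinger equation. By Proposition
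\ref{static}, $W(a)-W(\theta)\sim w_n(a-\theta)^n$ with $w_n\ne0$, in one of
three cases:
\[
\mu<0:\ n=2,\ w_2<0;\qquad \mu=0\ne\theta:\ n=3;\qquad
\mu=0=\theta:\ n=4,\ w_4=-c_*/96 .
\]
So there are $a_0$ arbitrarily close to $\theta$ with $W(a_0)<W(\theta)$.
Suppose that the solution with data $(\Phi^{a_0},0)$ stays for all $t\ge0$ in a
fixed, sufficiently small neighborhood of $(\Phi,0)$. Write $u=\Phi^a+w$ with
$a=u(t,0)$, so that $w(0)=0$. By \eqref{W} and Proposition \ref{spec}(a),
\[
W(a)+c\|w\|_{H^1}^2\le\cU(u)\le W(a_0)<W(\theta).
\]
Thus $a(t)$ stays on one side of $\theta$, at a distance bounded below, and
$\|w\|_{H^1}^2\le C|a-\theta|^n$. By \eqref{fact}, $q(w,\Theta)=0$. Therefore
\[
\frac d{dt}\langle u_t,\Theta\rangle=-d\cU(u)[\Theta]
=-W'(a)+O\big(\|\cos\Phi^a-\cos\Phi\|_\infty\|w\|+\|w\|^2\big).
\]
The supremum norm is $O(|a-\theta|)$. It is $O(a^2)$ when $n=4$, because then
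$\Phi=0$. In all three cases the error is $o(|a-\theta|^{n-1})$, and $W'(a)$
dominates it. The derivative thus has a fixed sign and is bounded away from
zero. This contradicts the boundedness of $\langle u_t,\Theta\rangle$.
\end{proof}

Suppose now that $\mu<0$, and let $\cL e_0=-\lambda^2e_0$ with $\lambda>0$,
$\|e_0\|=1$. Write
\[
\bv=a_+(e_0,\lambda e_0)+\bb,\qquad \bb=a_-(e_0,-\lambda e_0)+\bv^\perp,
\]
where both components of $\bv^\perp=(v^\perp,v_t^\perp)$ are orthogonal to
$e_0$. By Proposition \ref{spec},
$|\bb|^2=a_-^2+q(v^\perp)+\|v_t^\perp\|^2$ defines an equivalent norm on the
hyperplane $\{a_+=0\}$. The next result follows the usual construction of
center-stable manifolds \cite{BJ,KMM2}.

\begin{theorem}\label{manifold}
Let $\mu<0$. There are $\ep_1>0$ and a Lipschitz function
$\mathfrak h(\bb)=O(|\bb|^2)$ with the following property. For sufficiently
small data, $\sup_{t\ge0}\|\bv(t)\|_X\le\ep_1$ if and only if
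$a_+(0)=\mathfrak h(\bb(0))$. In that case
$\sup_{t\ge0}\|\bv(t)\|_X\le C\|\bv(0)\|_X$.
\end{theorem}

\begin{proof}
We have $\dot a_\pm=\pm\lambda a_\pm\mp\langle\cN(v),e_0\rangle/2\lambda$. The
conserved quantity equal to twice the energy excess is
$-4\lambda^2a_+a_-+q(v^\perp)+\|v_t^\perp\|^2+O(\|\bv\|_X^3)$.

Fix $\bb(0)$ with $\beta=|\bb(0)|>0$ small, and let $|a_+(0)|\le\beta$. As long
as $|a_+|\le\beta$, the equation for $a_-$, the conservation law and a
continuity argument give $|a_-|\le2\beta$ and $\|\bv\|_X\le C\beta$. When
$|a_+|=\beta$ we then have $(a_+^2)\dot{}\ge2\lambda\beta^2-C\beta^3>0$. So the
values of $a_+(0)$ for which $a_+$ exits through $\beta$, and those for which it
exits through $-\beta$, form two disjoint, nonempty, relatively open subsets of
$[-\beta,\beta]$. Some value $\mathfrak h(\bb(0))$ belongs to neither. Since
$a_+$ is then bounded,
$2\lambda a_+(0)=\int_0^\infty e^{-\lambda t}\langle\cN(v),e_0\rangle\,dt
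=O(\beta^2)$. We set $\mathfrak h(0)=0$.

Let $(\tilde a_+,\tilde\bb)$ be the difference of two solutions that stay in the
ball of radius $\ep_1$. Then
\[
\frac d{dt}\big(\tilde a_+^2-|\tilde\bb|^2\big)\ge
2\lambda\tilde a_+^2-C\ep_1\big(\tilde a_+^2+|\tilde\bb|^2\big).
\]
For small $\ep_1$, the quantity $\tilde a_+^2-|\tilde\bb|^2$ would grow
exponentially if it were initially positive. Hence
$|\tilde a_+(0)|\le|\tilde\bb(0)|$. This gives uniqueness and the Lipschitz
bound.
\end{proof}

\section{Asymptotic stability of static solutions}\label{secas}

Let $\omega_1^2,\dots,\omega_d^2$ be the eigenvalues of $\cL$ in $(0,1)$,
repeated with multiplicity, with $\omega_l>0$ and possibly $d=0$. Let
$e_1,\dots,e_d\in\cS$ be real orthonormal eigenfunctions (the \emph{internal
modes}), and let $P$ be the orthogonal projection onto their span.

\begin{definition}
The static solution $\Phi$ is \emph{nonresonant} if $Z\ne0$ and
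\begin{enumerate}
\item[$(N_1)$] $\mu\ne0$;
\item[$(N_2)$] there is no threshold resonance;
\item[$(N_3)$] $1\notin\Z\omega_1+\dots+\Z\omega_d$.
\end{enumerate}
\end{definition}

These conditions are explicit, by Proposition \ref{spec}. Relations among the
$\omega_l$ themselves are allowed.

\begin{theorem}\label{main}
Let $\Phi$ be nonresonant. There are $\ep_0,\delta,C>0$ and an integer $M\ge1$
such that every solution with $\ep:=\sup_{t\ge0}\|\bv(t)\|_X\le\ep_0$ satisfies
\[
\int_0^\infty\|(v,v_y,v_t)(t)\|_\delta^{2M}\,dt\le C\ep^2,\qquad
\lim_{t\to\infty}\|(v,v_y,v_t)(t)\|_\delta=0 .
\]
This applies to all small data if $\mu>0$, and to all small data on the
hypersurface of Theorem \ref{manifold} if $\mu<0$.
\end{theorem}

\begin{proposition}\label{generic}
Fix $N$ and $c_1,\dots,c_N$. For all $Z$ outside a countable set, every static
solution is nonresonant.
\end{proposition}

Proposition \ref{generic} is proved in the Appendix. The rest of this section
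proves Theorem \ref{main}. If $d=0$, skip \S\S\ref{secprof}--\ref{secfgr}, take
$M=\gamma=1$, and read $\xi,\Psi,R,r$ as zero.

\subsection{The refined profile}\label{secprof}

We use formal power series in $\xi\in\C^d$ and $\bar\xi$. The \emph{frequency}
of $\xi^\alpha\bar\xi^\beta$ is $(\alpha-\beta)\cdot\omega$. By $(N_3)$ it is
never $\pm1$. The part of a series $F$ of frequency $\Omega$ is denoted by
$F_\Omega$.

\begin{lemma}\label{profile}
There are a real series $\Psi=\sum\psi_{\alpha\beta}\xi^\alpha\bar\xi^\beta$ with
$\psi_{\alpha\beta}\in\cS$, and scalar series $f_l$ of frequency $\omega_l$, such
that
\[
\Psi=\sum_l(\xi_l+\bar\xi_l)e_l+O(|\xi|^2),\qquad
f_l=i\omega_l\xi_l+O(|\xi|^2),
\]
and, with $\cD=\sum_l(f_l\partial_{\xi_l}+\bar f_l\partial_{\bar\xi_l})$,
\begin{equation}\label{formal}
\cD^2\Psi+\ell\Psi+\cN(\Psi)=0\quad\text{on each edge}.
\end{equation}
The vertex error $R=\fB\Psi$ contains only frequencies $|\Omega|>1$.
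\end{lemma}

\begin{proof}
We argue by induction on the degree. For a monomial of degree at least two and
frequency $\Omega$, equation \eqref{formal} reads
\[
(\ell-\Omega^2)\psi_{\alpha\beta}
+\sum_{\omega_l=\Omega}2i\omega_lf_{l,\alpha\beta}\,e_l
+\sum_{\omega_l=-\Omega}\overline{2i\omega_lf_{l,\beta\alpha}}\,e_l
=g_{\alpha\beta},
\]
where $g_{\alpha\beta}\in\cS$ is determined by terms of lower degree. If
$|\Omega|>1$, variation of constants from $y=\infty$ gives a unique solution in
$\cS$ on each edge, and we impose no vertex condition.

If $|\Omega|<1$, then by $(N_1)$ the kernel of $\cL-\Omega^2$ is spanned by the
$e_l$ that appear in the sums. We choose the coefficients of $f$ so that the
sums equal the projection of $g_{\alpha\beta}$ onto this kernel. We then take
the solution $\psi_{\alpha\beta}$ in the domain of $\cL$ that is orthogonal to
the kernel. It belongs to $\cS$, because
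$\psi_{\alpha\beta}''-(1-\Omega^2)\psi_{\alpha\beta}$ decays exponentially.
Uniqueness gives $\psi_{\beta\alpha}=\overline{\psi_{\alpha\beta}}$.
\end{proof}

\subsection{A Fermi golden rule of finite order}\label{secfgr}

We recall Hirota's multisoliton formula \cite{Hi}. Put
\[
E_m=b_m\exp\big(-\tfrac12(a_m+a_m^{-1})y+\tfrac12(a_m-a_m^{-1})t\big),\qquad
A_{mm'}=\Big(\frac{a_m-a_{m'}}{a_m+a_{m'}}\Big)^2 .
\]
Then
\begin{equation}\label{hirota}
u=\frac2i\log\frac{F_+}{F_-},\qquad
F_\pm=\sum_{I\subset\{0,\dots,n\}}(\pm i)^{|I|}\prod_{m\in I}E_m
\prod_{\substack{m,m'\in I\\ m<m'}}A_{mm'},
\end{equation}
solves $u_{tt}-u_{yy}+\sin u=0$. This is a rational identity in the $a_m$ and
$E_m$. It therefore holds for complex $t$, $b_m$, $a_m$ with
$\operatorname{Re}a_m>0$, wherever $F_+F_-\ne0$.

Let $\Gamma\subset(0,\infty)$ be the additive semigroup generated by the
$\omega_l$. It has finitely many points in each bounded set. The following lemma
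is where the vertex destroys integrability. For other rigidity results on
sine-Gordon breathers see \cite{BMW,De}.

\begin{lemma}\label{rigid}
Let $Z\ne0$. If a formal series $v=\sum_{\nu\in\Gamma}e^{i\nu t}\psi_\nu$, with
$\psi_\nu\in\cS$, satisfies $v_{tt}+\ell v+\cN(v)=0$ and $\fB v=0$ term by term,
then $v=0$.
\end{lemma}

\begin{proof}
1) \emph{On each edge $\phi_j+v_j$ is a multisoliton.} Let
$\nu_1<\dots<\nu_n$ be the points of $\Gamma\cap(0,1)$, and let
$\kappa_m=\sqrt{1-\nu_m^2}$. In \eqref{hirota} take $a_0=1$,
$b_0=\tan(\theta_j/4)$ and $a_m=\kappa_m+i\nu_m$. Then $E_0=b_0e^{-y}$ and
$E_m=b_me^{i\nu_mt-\kappa_my}$. For large $\operatorname{Im}t$ we may expand the
logarithm. This gives $2\pi k_j+u=\phi_j+\sum_{\nu\in\Gamma}e^{i\nu
t}\tilde\psi_\nu$, a convergent series with coefficients in $\cS$. Here
$\tilde\psi_{\nu_m}$ is the sum of a function of $b_0,\dots,b_{m-1}$ and
\[
4b_m\,e^{-\kappa_my}\,\frac{1+A_{0m}E_0^2}{1+E_0^2}.
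\]
If two formal solutions agree at all frequencies below $\nu$, their coefficients
at $\nu$ differ by a decaying solution of $(\ell_j-\nu^2)z=0$. Such a $z$ is zero
if $\nu\ge1$, and is a multiple of the function just displayed if $\nu=\nu_m$. So
we can choose $b_1,\dots,b_n$ successively to obtain
$\tilde\psi_\nu=\psi_{\nu,j}$ for all $\nu$.

\smallskip
2) \emph{The vertex value is constant.} By step 1 the series converge for large
$\operatorname{Im}t$. Let $\vartheta(t)=\theta+v(t,0)$. Each
$p_j(t)=\partial_y(\phi_j+v_j)(t,0)$ is a quotient of exponential polynomials.
Hence $\vartheta=Z^{-1}\sum_jc_jp_j$ extends meromorphically to $\C$. On the other
hand, $e^{i\vartheta/2}=\pm F_+(t,0)/F_-(t,0)$ is also meromorphic. It follows
that $\vartheta$ has no poles, and so $F_+(\cdot,0)$ and $F_-(\cdot,0)$ have the
same zeros with the same multiplicities. Both are entire of order at most one.
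By Hadamard's factorization theorem $\vartheta$ is affine. Since
$\vartheta(t)\to\theta$ as $t\to i\infty$, we get $\vartheta\equiv\theta$. Thus
$\psi_\nu(0)=0$ for all $\nu$.

\smallskip
3) \emph{The fluxes cannot cancel.} By the proof of Proposition \ref{spec},
$(\ell_j-\nu^2)z=0$ has a nonzero decaying solution with $z(0)=0$ only if
$\tau_j<0$ and $\nu=\sigma$. Induction on $\nu$ shows that $v_j=0$ unless
$\tau_j<0$ and $\sigma\in\Gamma$. In that case it shows that $v_j$ is determined
by its coefficient at the frequency $\sigma$.

On such an edge take $n=1$ and $a_1=-\tau_j+i\sigma$ in \eqref{hirota}. Then
$A_{01}=-b_0^{-2}$ and
\[
\tan\frac u4=\frac{E_0+E_1}{1+b_0^{-2}E_0E_1},
\]
which equals $b_0$ at $y=0$. (These are complexified Dirichlet boundary
breathers; cf.\ \cite{SSW}.) Hence $\phi_j+v_j=2\pi k_j+u$ for some
$b_1=\beta_jb_0$. Differentiating at $y=0$, we find
\begin{equation}\label{flux}
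p_j(t)=\phi_j'(0)\,\frac{1-\beta_je^{i\sigma t}}{1+\beta_je^{i\sigma t}}.
\end{equation}
All edges with $\tau_j<0$ have the same value of $\phi_j'(0)\ne0$. Since
$\sum_jc_jp_j$ is constant, $\sum_{\tau_j<0}c_j\beta_j^m=0$ for all $m\ge1$.
Group equal values of $\beta_j$ together. As $c_j>0$, Vandermonde's determinant
shows that every $\beta_j$ is zero.
\end{proof}

We write $[F]_M$ for the truncation of a series at degree $M$.

\begin{proposition}\label{fgr}
There are an integer $M\ge2$, a constant $c>0$ and a finite set $\mathcal F$ of
pairs $(\Omega,k)$, with $\Omega>1$ and integer $k\ge0$, such that for small
$\xi$
\[
\sum_{(\Omega,k)\in\mathcal F}\big|[\cD^kR_\Omega]_M(\xi,\bar\xi)\big|\ge c|\xi|^M .
\]
\end{proposition}

\begin{proof}
Let $F^+$ be obtained from $F$ by setting $\bar\xi=0$. Every monomial of $\bar
f_l$ contains a factor from $\bar\xi$. Hence $(\cD F)^+=\cD^+F^+$, where
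$\cD^+=\sum_lf_l^+\partial_{\xi_l}$. Each $F_\Omega^+$ is a polynomial,
homogeneous of degree $\Omega$ under the dilations
$\xi_l\mapsto\varrho^{\omega_l}\xi_l$, $\varrho>0$. Let $V\subset\C^d$ be the
common zero set of all the $(\cD^+)^kR_\Omega^+$. It is closed and invariant
under the dilations. We claim that $V=\{0\}$.

Put $n_l=f_l^+-i\omega_l\xi_l$. This polynomial involves only variables of
frequency less than $\omega_l$. So the solutions of $d\xi/ds=n(\xi)$ are
polynomials in $s$. On polynomials of frequency $\Omega$ we have
$n\cdot\partial_\xi=\cD^+-i\Omega$. If $\xi(0)\in V$, all $s$-derivatives of
$((\cD^+)^kR_\Omega^+)(\xi(s))$ therefore vanish at $s=0$, and $\xi(s)\in V$ for
all $s$.

Suppose $0\ne\xi(0)\in V$. Let $p=\max_l(\deg\xi_l)/\omega_l\ge0$, and put
$\xi_l^*=\lim_{s\to+\infty}s^{-p\omega_l}\xi_l(s)$. Then $0\ne\xi^*\in V$ and
\[
n_l(\xi^*)=\lim_{s\to+\infty}s^{-p\omega_l}\xi_l'(s)=0 .
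\]
Thus $(\cD^+F_\Omega^+)(\xi^*)=i\Omega F^+_\Omega(\xi^*)$ for every $F$. By
\eqref{formal}, the series $v=\sum_{\nu\in\Gamma}e^{i\nu t}\Psi_\nu^+(\xi^*)$
satisfies the hypotheses of Lemma \ref{rigid}. But if $\nu$ is the least
$\omega_l$ with $\xi_l^*\ne0$, then
$\Psi_\nu^+(\xi^*)=\sum_{\omega_l=\nu}\xi_l^*e_l\ne0$. This contradiction proves
the claim.

Let $\varrho(\xi)=\max_l|\xi_l|^{1/\omega_l}$. By compactness, finitely many
$(\cD^+)^kR_\Omega^+$ have no common zero on $\{\varrho=1\}$. Their indices form
$\mathcal F$. Let $\Omega_*$ be the largest $\Omega$ in $\mathcal F$, let
$\omega_*=\min_l\omega_l$, and choose $M\ge\Omega_*/\omega_*$. These polynomials
then have degree at most $M$. A monomial of frequency $\Omega$ satisfies
$|\xi^\alpha\bar\xi^\beta|\le\varrho^{\Omega+2\beta\cdot\omega}$. Therefore
\[
[\cD^kR_\Omega]_M=(\cD^+)^kR^+_\Omega+O(\varrho^{\Omega+2\omega_*}).
\]
For each small $\xi$, one of the polynomials on the right has modulus at least
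$c\varrho^\Omega$. Finally, $\varrho^\Omega\ge\varrho^{M\omega_*}\ge c|\xi|^M$.
\end{proof}

From now on $\Psi$, $f$ and $R$ are truncated at degree $M$, and $\cD$ is formed
with the truncated $f$. Fix $\gamma\in(0,1]$ such that the coefficients of $\Psi$
and their first two derivatives are $O(e^{-\gamma y})$. Then
\begin{equation}\label{rem}
G:=\cD^2\Psi+\ell\Psi+\cN(\Psi)=O(e^{-\gamma y}|\xi|^{M+1}).
\end{equation}

\subsection{The momentum flux at a fixed frequency}

For $\nu\in\R$ and $Y>0$ define
\[
Q_Y(\nu,w)=\sum_jc_j\int_Y^{Y+1}\big(|w_j'|^2+(\nu^2-1)|w_j|^2\big)\,dy .
\]

\begin{lemma}\label{ode}
There is $\delta\in(0,\gamma/4]$ with the following property. Given $Y_1>0$ and
$1<\Lambda_0<\Lambda$, there is $c>0$ such that, for every sufficiently large
$Y$ and some $C_Y$,
\[
Q_Y(\nu,w)\ge c\big(\|w\|^2_{L^2(0,Y_1)}+|\fB w|^2\big)
-C_Y\big(\|h\|_\delta^2+\mathbf 1_{|\nu|\le\Lambda_0}|\fB w|^2\big)
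\]
whenever $|\nu|\le\Lambda$, $w\in H^2$, $h\in L^2$, $Pw=0$ and
$(\ell-\nu^2)w=h+\sum_la_le_l$ for some $a_l\in\C$.
\end{lemma}

\begin{proof}
1) \emph{The homogeneous equation.} Take $0<\kappa_0\le\gamma/4$ with
$\omega_l^2<1-\kappa_0^2$ for all $l$. Let $\nu^2\ge1-\kappa_0^2$ and
$|\nu|\le\Lambda$. Let $z^0$ solve $(\ell-\nu^2)z^0=0$ with Cauchy data
$\bc\in\C^{2N}$ at $y=0$. Since $\cos\Phi-1=O(e^{-2y})$, Gronwall's lemma gives
$|z^0|+|(z^0)'|\le C(1+y)e^{\kappa_0y}|\bc|$. The function
\[
H(y)=\sum_jc_j\big(|(z^0_j)'|^2+(\nu^2-1)|z_j^0|^2\big)
\]
has derivative $2\sum_jc_j(\cos\phi_j-1)\operatorname{Re}(\bar
z_j^0(z_j^0)')$. Hence $H(y)=H_\infty(\nu,\bc)+O(e^{-y}|\bc|^2)$, where
$H_\infty$ is a Hermitian form in $\bc$ that is continuous in $\nu$.

If $\nu^2>1$, then $|H'|\le C_\nu e^{-2y}H$, so $H_\infty$ is positive definite.
If $\nu^2=1$, then $H_\infty=\sum_jc_j|(z_j^0)'(\infty)|^2$, which vanishes only
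if $z^0$ is bounded. By $(N_2)$, the form $H_\infty+|\fB z^0|^2$ is then positive
definite. Reduce $\kappa_0$, independently of $\Lambda_0$ and $\Lambda$, so that
this persists for $1-\kappa_0^2\le\nu^2\le1$. By compactness there is $c_0>0$
with
\begin{equation}\label{Hinf}
H_\infty(\nu,\bc)+\mathbf 1_{|\nu|\le\Lambda_0}|\fB z^0|^2\ge c_0|\bc|^2,\qquad
1-\kappa_0^2\le\nu^2\le\Lambda^2 .
\end{equation}

2) \emph{The range $\nu^2\ge1-\kappa_0^2$.} Put
$z=w-\sum_la_le_l/(\omega_l^2-\nu^2)$. Then $(\ell-\nu^2)z=h$, $\fB z=\fB w$ and
$w=z-Pz$. Let $\bc$ be the Cauchy data of $z$, and let $z^0$ be as in step 1. By
\eqref{green}, $|\langle z,e_l\rangle|\le C(\|h\|_\delta+|\bc|)$. It follows that
\begin{gather*}
\|w\|_{L^2(0,Y_1)}+|\fB w|\le C(|\bc|+\|h\|_\delta),\\
\|w-z^0\|_{H^1(Y,Y+1)}\le Ce^{-\gamma Y}|\bc|+C_Y\|h\|_\delta .
\end{gather*}
Also $\|z^0\|_{H^1(Y,Y+1)}\le Ce^{\gamma Y/2}|\bc|$. Hence, for large $Y$,
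\[
Q_Y(\nu,w)\ge H_\infty(\nu,\bc)-\tfrac12c_0|\bc|^2-C_Y\|h\|_\delta^2 .
\]
Together with \eqref{Hinf}, this gives the assertion.

3) \emph{The range $\nu^2\le1-\kappa_0^2$.} By \eqref{green},
$|a_l|\le C(\|h\|_\delta+|\fB w|)$. Choose a smooth function $w_b$ supported in
$[0,1]$, with $\fB w_b=\fB w$ and $\|w_b\|_{H^2}\le C|\fB w|$. Then
\[
\|(\cL+P-\nu^2)(w-w_b)\|_\delta\le C(\|h\|_\delta+|\fB w|).
\]
By $(N_1)$, $\cL+P$ has no spectrum in $[0,1)$. So $\cL+P-\nu^2:\cE\to\cE^*$ is
invertible, uniformly in the present range. Conjugation by $e^{-\delta y}$
changes its form by $O(\delta)$ on $\cE\times\cE$. We fix $\delta$ so small that
uniform invertibility persists, and obtain
$\|w\|_\delta\le C(\|h\|_\delta+|\fB w|)$. Since
$Q_Y(\nu,w)\ge-C_Y\|w\|_\delta^2$, the assertion follows.
\end{proof}

\subsection{Modulation and virial estimates}

Consider a solution as in Theorem \ref{main}. All constants below are
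independent of the solution and of the time $T$. By the inverse function theorem
there is a unique small $C^1$ function $\xi(t)=O(\ep)$ such that
\[
v=\Psi(\xi)+\eta,\qquad v_t=\cD\Psi(\xi)+\zeta,\qquad P\eta=P\zeta=0 .
\]
We have $\|\eta\|_{H^1}+\|\zeta\|\le C\ep$. Put $r=\dot\xi-f(\xi)$, and let
$d\Psi$ and $d\cD\Psi$ denote the real differentials with respect to $\xi$. On
the edges,
\begin{equation}\label{sys}
\eta_t=\zeta-d\Psi\,r,\qquad
\zeta_t=-\ell\eta-\big(\cN(v)-\cN(\Psi)\big)-G-d\cD\Psi\,r,
\end{equation}
and $|\cN(v)-\cN(\Psi)|\le C\ep|\eta|$. Differentiate the orthogonality
conditions, using the equation for $v$. This gives
$\langle d\Psi\,r,e_l\rangle=0$ and
\[
\langle d\cD\Psi\,r,e_l\rangle=\langle(\ell-\omega_l^2)\Psi,e_l\rangle
-\langle\cN(v)-\cN(\Psi)+G,e_l\rangle .
\]
At $\xi=0$ the two left sides are $2\operatorname{Re}r_l$ and
$-2\omega_l\operatorname{Im}r_l$. By \eqref{green} and \eqref{rem},
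\begin{equation}\label{r}
|r|\le C\big(|R(\xi)|+\ep\|\eta\|_\delta+|\xi|^{M+1}\big).
\end{equation}
For $T\ge3$ define
\[
\cX^2=\int_0^T\big(\|(\eta,\eta_y,\zeta)\|_\delta^2+|R(\xi)|^2+|r|^2\big)dt,\qquad
\cZ^2=\int_0^T|\xi|^{2M+2}dt,\qquad \fe=\ep+\ep\cX+\cZ .
\]

\begin{lemma}\label{virial}
There are $Y_1$ and $C$ such that, for small $\ep$ and all $Y\ge1$,
\begin{gather}
\cX^2\le C\Big(\ep^2+\cZ^2+\int_0^T\big(\|\eta\|_{L^2(0,Y_1)}^2+|R(\xi)|^2\big)dt\Big),
\label{v1}\\
\int_0^T\sum_jc_j\int_Y^{Y+1}(\eta_t^2+\eta_y^2-\eta^2)\,dy\,dt
\le C\big(\ep^2+e^{-\gamma Y/2}(\cX^2+\cZ^2)\big).\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
Write \eqref{sys} as $\eta_t=\zeta+a$, $\zeta_t=\eta_{yy}-\sin\eta+g$. We have
$|\sin(\Phi+\Psi+\eta)-\sin(\Phi+\Psi)-\sin\eta|\le Ce^{-\gamma y}|\eta|$, and
therefore
\[
|a|+|a_y|+|g|\le Ce^{-\gamma y}\big(|\eta|+|r|+|\xi|^{M+1}\big).
\]
For a bounded Lipschitz function $\varphi$ with $\varphi(0)=0$,
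\begin{equation}\label{mom}
\frac d{dt}\int_\cG\varphi\zeta\eta_y
=-\int_\cG\varphi'\Big(\frac{\zeta^2+\eta_y^2}2-(1-\cos\eta)\Big)
+\int_\cG\varphi(g\eta_y+\zeta a_y).
\end{equation}
For $\varphi$ vanishing near $0$ this follows by mollification in $y$, and the
general case is a limit. If $\varphi$ is supported in $y\ge Y$, the last term
contributes $O(e^{-\gamma Y/2}(\cX^2+\cZ^2))$ after integration in time, because
$\delta\le\gamma/4$.

Take $\varphi'=\mathbf 1_{[Y,Y+1]}$ and use $2(1-\cos\eta)\le\eta^2$. Replacing
$\zeta$ by $\eta_t$ costs an error of the same size. This proves \eqref{v2}.
Next take $\varphi=1-e^{-2\delta y}$. By Young's inequality and \eqref{r},
\begin{equation}\label{v3}
\cX^2\le C\Big(\ep^2+\cZ^2+\int_0^T\big(\|\eta\|_\delta^2+|R(\xi)|^2\big)dt\Big).
\end{equation}

It remains to localize $\|\eta\|_\delta$, which we do as in \cite{KMM2}. Let
$\rho=\chi_0(y-Y_1)e^{-\delta y/2}$, where $\chi_0$ is a fixed smooth function
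equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
$\varphi=\int_0^y\rho^2$ and $z=\rho\eta$. Then
\begin{align*}
\frac d{dt}\int_\cG\big(\varphi\eta_y+\tfrac12\rho^2\eta\big)\zeta
={}&-\|z_y\|^2+\frac12\int_\cG(\rho'^2-\rho\rho'')\eta^2
+\int_\cG\rho^2\big(1-\cos\eta-\tfrac12\eta\sin\eta\big)\\
&+\int_\cG\Big(\varphi(g\eta_y+\zeta a_y)+\tfrac12\rho^2(g\eta+\zeta a)\Big).
\end{align*}
The function $\rho'^2-\rho\rho''$ is supported in $[Y_1-1,Y_1]$. The third term
is at most $C(\|\eta\|_{L^2(0,Y_1)}^2+K)$, where $K=\int_\cG e^{\delta y}z^4$.
Integration by parts gives
\[
K=-\frac4\delta\int_\cG e^{\delta y}z^3z_y
\le\frac4\delta\|\eta\|_\infty K^{1/2}\|z_y\|,
\qquad\text{so}\qquad K\le C\ep^2\|z_y\|^2 .
\]
Since $|z(y)|^2\le Cy\|z_y\|^2$, we also have
$\|\eta\|_\delta^2\le\|\eta\|^2_{L^2(0,Y_1)}+C\|z_y\|^2$. Integrating in time, we
get
\[
\int_0^T\|\eta\|_\delta^2\,dt\le C\Big(\ep^2+\int_0^T\|\eta\|^2_{L^2(0,Y_1)}dt
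+e^{-\gamma Y_1/2}(\cX^2+\cZ^2)\Big),
\]
with $C$ independent of $Y_1$. Insert this in \eqref{v3} and fix $Y_1$ large to
obtain \eqref{v1}.
\end{proof}

\subsection{Separation of the harmonics}

Let $\chi(t)$ be a smooth cutoff supported in $[0,T]$ and equal to $1$ on
$[1,T-1]$, with $\chi,\chi',\chi''$ bounded independently of $T$. For a function
$F$ of time, let $\widetilde F(\nu)$ be the unitary Fourier transform of $\chi
F$. Polynomials in $\xi,\bar\xi$ are evaluated at $\xi(t)$. Fix $\Lambda_0>1$
smaller than $|\Omega|$ for each of the finitely many frequencies $\Omega$ that
occur in $R$. These frequencies satisfy $|\Omega|\le M$.

\begin{lemma}\label{harm}
We have
\begin{gather}
\int_{\{|\nu|\le\Lambda_0\}\cup\{|\nu|\ge M+1\}}|\widetilde R|^2\,d\nu\le C\fe^2,
\label{h1}\\
\Big(\int_0^T|\xi|^{2M}dt\Big)^{1/2}\le C(\cX+\fe).\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
We use Carleman linearization. On the finite-dimensional span of the monomials
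of degrees $2$ to $M$, define $Ap=[\cD p]_M$. This operator preserves frequency.
On the polynomials of frequency $\Omega$, the operator $A-i\Omega$ raises the
degree and is thus nilpotent. Along the solution,
\[
\frac d{dt}p(\xi)=(Ap)(\xi)+O\big(\ep|r|+|\xi|^{M+1}\big).
\]
Hence there is a function $b$ with $\|b\|_{L^2(\R)}\le C\fe$ such that, for all
$p$,
\begin{equation}\label{carl}
|i\nu\widetilde p(\nu)-\widetilde{Ap}(\nu)|\le\|p\|\,b(\nu).
\end{equation}
Let $p$ have frequency $\Omega$, and let $\nu$ be at a distance from $\Omega$
that is bounded below. Applying \eqref{carl} to $(i\nu-A)^{-1}p$ gives
$|\widetilde p(\nu)|\le C\|p\|b(\nu)$. This proves \eqref{h1}.

It also gives $\widetilde{A^kR_\Omega}=O(b)$ outside a small fixed neighborhood
of $\Omega$. Inside that neighborhood, \eqref{carl} gives
\[
\widetilde{A^kR_\Omega}=(i\nu)^k\widetilde{R_\Omega}+O(b)=(i\nu)^k\widetilde R+O(b).
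\]
So $\|A^kR_\Omega\|_{L^2(0,T)}\le C(\cX+\fe)$ for $(\Omega,k)\in\mathcal F$. Now
\eqref{h2} follows from Proposition \ref{fgr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sys},
\[
\eta_{tt}+\ell\eta=-\big(\cN(v)-\cN(\Psi)\big)-G-d\cD\Psi\,r-\partial_t(d\Psi\,r).
\]
Both $d\Psi\,r$ and $d\cD\Psi\,r$ lie in the range of $P$, up to
$O(\ep|r|e^{-\gamma y})$. The commutators with $\chi$ are $O(\ep)$ in $L^2_{t,y}$.
Therefore
\[
(\ell-\nu^2)\widetilde\eta=h+\sum_la_le_l,\qquad P\widetilde\eta=0,\qquad
\int_{|\nu|\le\Lambda}\|h\|_\delta^2\,d\nu\le C_\Lambda\fe^2
\]
for every $\Lambda$. The weak form of the equation for $v$ shows that
$\widetilde v(\nu)$ lies in the domain of $\cL$. Thus $\widetilde\eta(\nu)\in H^2$
and $\fB\widetilde\eta=-\widetilde R$.

By Plancherel's theorem,
\[
\int_{|\nu|>\Lambda}\|\widetilde\eta\|^2_{L^2(0,Y_1)}\,d\nu\le
C\Lambda^{-2}(\ep^2+\cX^2).
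\]
Fix $\Lambda\ge M+1$ so large that this term can be absorbed in \eqref{v1}. Using
\eqref{h1}, we get
\begin{equation}\label{f1}
\cX^2\le C\fe^2+C\int_{|\nu|\le\Lambda}
\big(\|\widetilde\eta\|^2_{L^2(0,Y_1)}+|\widetilde R|^2\big)d\nu .
\end{equation}
Plancherel's theorem and \eqref{v2} also give
\[
\int_\R Q_Y(\nu,\widetilde\eta)\,d\nu\le
C\big(\ep^2+e^{-\gamma Y/2}(\cX^2+\cZ^2)\big),
\]
and the integrand is nonnegative for $|\nu|>\Lambda$. Integrate Lemma \ref{ode}
over $|\nu|\le\Lambda$, and use \eqref{h1} and \eqref{f1}. The result is
\[
\cX^2\le Ce^{-\gamma Y/2}\cX^2+C_Y(\ep+\ep\cX+\cZ)^2,
\]
with $C$ independent of $Y$. We fix $Y$ large, then take $\ep_0$ small, and
obtain $\cX\le C(\ep+\cZ)$. By \eqref{h2}, $\cZ\le C\ep(\cX+\fe)\le
C\ep(\ep+\cZ)$. Thus $\cX+\cZ\le C\ep$, and \eqref{h2} gives
$\int_0^T|\xi|^{2M}dt\le C\ep^2$. Since
$\|(v,v_y,v_t)\|_\delta\le C|\xi|+\|(\eta,\eta_y,\zeta)\|_\delta$, letting
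$T\to\infty$ proves the integral bound.

For a large constant $B$, the local energy
\[
I(t)=\int_\cG e^{-2\delta y}(v_t^2+v_y^2+Bv^2)+Zv(t,0)^2
\]
is equivalent to $\|(v,v_y,v_t)\|_\delta^2$. The vertex terms cancel in its
derivative, and $|\dot I|\le CI$. (This is a direct computation for data in the
domain of the generator, and extends by density.) Hence
$I(t)^M\le C\int_t^{t+1}I^M\to0$. The last sentence of the theorem follows from
Theorems \ref{crit} and \ref{manifold}.
\end{proof}

\section{The kink and kink/anti-kink profiles}\label{secapp}

The kink profiles of \cite{AP1} have $k=0$ and $0<\theta<2\pi$. Then
$z:=Z/c_*=-2\sin(\theta/2)/\theta$ runs once through $(-1,0)$. Since
$\frac\theta2\cot\frac\theta2<1$ on this interval, $\mu<0$. We recover
\cite[Theorem 4.1]{AP1}, now for every $N$. Equation \eqref{char} becomes
\[
(\kappa+\tau)(\kappa+z)=\sigma^2 ,
\]
and its larger root gives the exact growth rate $\lambda=\sqrt{\kappa^2-1}$.

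The product of the two roots is
$-\frac\sigma\theta(2\cos\frac\theta2+\theta\sin\frac\theta2)$. It is negative
for $\theta<\theta_*$, where $\theta_*\approx5.597$ solves
$\frac\theta2\tan\frac\theta2=-1$. So there are no internal modes for
$0<\theta<\pi$. For $\pi<\theta<\theta_*$ the only internal frequency is
$\sigma>\frac13$, with multiplicity $N-1$, and $(N_3)$ fails only at
$\theta=5\pi/3$. Theorem \ref{main} therefore applies for every
\[
Z\in(-c_*,Z_*)\setminus\Big\{-\frac{2c_*}{\pi},\,-\frac{3c_*}{5\pi}\Big\},
\qquad Z_*=-\frac{2c_*\sin(\theta_*/2)}{\theta_*}\approx-0.12\,c_* .
\]
It also applies for all but countably many $Z\in[Z_*,0)$.

\begin{remark}\label{remfgr}
For $\pi<\theta<5\pi/3$ the second harmonic already lies above the threshold. By
\eqref{flux}, the quadratic part of $R_{2\sigma}$ is proportional to
$\sum_jc_j\beta_j^2$ on the eigenspace $\sum_jc_j\beta_j=0$. For $N\ge3$ it has
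nonzero complex zeros. An example is $\beta_j=e^{2\pi ij/3}$ for three equal
speeds. So the Fermi golden rule fails at the lowest order on this whole
interval, and the higher orders in Proposition \ref{fgr} are needed.
\end{remark}

The kink/anti-kink profiles of \cite{AP1} have $N=3$, $k=(1,0,0)$ and
$0<\theta<2\pi$. Here $\Delta=c_2+c_3-c_1$, $Z=-2\Delta\sin(\theta/2)/\theta$, and
$\mu$ has the sign of $Z$. They are thus unstable when $c_1\le c_2+c_3$, which
includes the case $c_j=1$ of \cite[Theorem 5.1]{AP1}. They are \emph{stable} when
$c_1>c_2+c_3$. Stable nonconstant profiles also exist for equal speeds: take
$c_j=1$, $k=(1,1,0)$ and $0<Z<1$.

\section{Discussion and open problems}\label{secdisc}

Theorem \ref{crit} decides stability for every static solution and every $Z$.
Theorem \ref{main} leaves out a countable set of values of $Z$. This set cannot
be empty. For $Z=0$, the breather
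$4\arctan(\beta\sin(\omega t)/(\omega\cosh\beta y))$, $\beta^2+\omega^2=1$,
placed on every edge solves \eqref{sg}. It is arbitrarily small in $X$ and does
not converge locally.

We have not decided whether the conclusion of Theorem \ref{main} holds for
every $Z\ne0$. Lemma \ref{rigid} needs only $Z\ne0$, which suggests that it
does. However, when $(N_2)$ or $(N_3)$ fails, some profile oscillates exactly at
the threshold frequency and is not localized. When $(N_1)$ fails, there is a
zero mode. Our estimates cover neither situation. It would also be of interest
to find the least admissible order $M$ and sharp decay rates.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{generic}]
Let $Z\ne0$. The only constant solution is $0$. For it $\mu=Z+c_*$, and the only
possible internal frequency is $(1-Z^2/c_*^2)^{1/2}$. This excludes countably
many $Z$.

For nonconstant solutions, fix the signs $s_j$, with $\Delta\neq0$, and an
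interval $2\pi m<\theta<2\pi(m+1)$. There are countably many such choices. Then
$Z=-2\Delta\sigma/\theta$, $\sigma=(-1)^m\sin\frac\theta2$ and
$\tau=(-1)^m\cos\frac\theta2$. It suffices to show that countably many $\theta$
are excluded. For $(N_1)$ and $(N_2)$ this follows from \eqref{mu} and
Proposition \ref{spec}(c).

Clearing denominators in \eqref{char} gives the cubic
\[
c_*\kappa(\kappa^2-1)+Z(\kappa^2-\tau^2)+\Delta\tau\sigma^2=0 .
\]
Let $\kappa_1,\kappa_2,\kappa_3$ be its roots, and let
$\varpi_p=\sqrt{1-\kappa_p^2}$. Every internal frequency is one of
$\sigma,\varpi_1,\varpi_2,\varpi_3$. For $n\in\Z^4$, let $\Pi_n$ be the product
of
\[
n_0\sigma\pm n_1\varpi_1\pm n_2\varpi_2\pm n_3\varpi_3-1
\]
over all signs and all orderings of the roots. It is a symmetric polynomial in
the roots, and hence a polynomial in $(Z,\sigma,\tau)$. If $(N_3)$ fails, some
$\Pi_n$ vanishes.

Fix $\theta_0$ with $\sigma$ irrational, and let $Z\to\infty$ as an independent
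variable. One root tends to infinity, and the other two tend to $\pm\tau$. Each
factor therefore tends to infinity or accumulates only at numbers
$n'\sigma-1\ne0$ with $n'\in\Z$. So $\Pi_n$ is not identically zero in $Z$ at
these values of $\sigma$ and $\tau$.

Now substitute $Z=-2\Delta\sigma/\theta$. This gives a meromorphic function of
$\theta\in\C$. At the points $\theta_0+4\pi\Z$, the values of $\sigma$ and $\tau$
are fixed, while $Z$ takes infinitely many values. The function is therefore not
identically zero, and it has countably many zeros. Taking the union over $n$
completes the proof.
\end{proof}

\end{document}
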